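\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}_n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\SH}{\mathsf{H}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

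\begin{document}
\title[Finite dimensional representations of $(C^\vee_n,C_n)$-DAHA]
{Finite dimensional representations of the double affine Hecke algebra
of type $(C^\vee_n,C_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of finite dimensional irreducible representations
of the double affine Hecke algebra of type $(C^\vee_n,C_n)$ for every $n$.
The parameters $q$ and $t$ are not roots of unity,
and the other four parameters are arbitrary.
The number is the dimension of an explicit subspace
of the basic representation of the affine Lie algebra of type $D_4^{(1)}$.
This extends the count of Oblomkov and Stoica from rank one to all ranks,
and it proves a multiplicative version of Etingof's conjecture
on symplectic reflection algebras.
We also give a bijection between these representations and pairs of
finite dimensional irreducible representations of two rational degenerations.
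\end{abstract}

\maketitle

\section{Introduction}

The double affine Hecke algebra (DAHA) goes back to Cherednik's work
on the Macdonald conjectures (\cite{Ch}).
Its version $\HH$ of type $(C^\vee_n,C_n)$ is due to Sahi (\cite{Sa}),
who built on Noumi's difference-reflection operators (\cite{No}).
This algebra has six parameters $q,t,a,b,c,d$,
and it governs the Koornwinder polynomials.

In rank one, the finite dimensional irreducible representations
are known when $q$ is not a root of unity (\cite{ObSt}, see also \cite{Hu}).
In higher rank, several constructions are available.
Kasatani analyzed the polynomial representation along the hypersurfaces
where it degenerates (\cite{Ka}).
On some of them it has a finite dimensional quotient,
related to the $q$-Racah polynomials of \cite{vDSt}.
Etingof, Gan and Oblomkov obtained representations as monodromy
of a Knizhnik-Zamolodchikov connection (\cite{EGO}).
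For reduced root systems with equal parameters there is a geometric theory
(\cite{Va,VV}).
To our knowledge, it was not known for general $n$ how many
finite dimensional irreducible representations $\HH$ has,
or for which parameters it has any.

More is known in the rational setting.
Etingof predicted the corresponding number for symplectic reflection algebras
of wreath products in terms of affine Lie algebras (\cite{Et}).
His conjecture was proved by Shan and Vasserot in the cyclic case (\cite{SV}),
and by Bezrukavnikov and Losev in general (\cite{BL}).

In this paper, we solve the counting problem for $\HH$.
Let $\widehat{\mathfrak g}$ be the affine Lie algebra of type $D_4^{(1)}$.
Its real roots are $\alpha+m\delta$, where $m\in\Z$ and
$\alpha=\pm\epsilon_k\pm\epsilon_l$ $(1\leq k<l\leq4)$.
Let $L$ be its basic representation, with highest weight $\Lambda_0$.
Write $\ba=(a_1,a_2,a_3,a_4)=(a,b,c,d)$ and $\ba^\alpha=a_k^{\pm1}a_l^{\pm1}$.

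We call $\alpha+m\delta$ {\it integral} if $\ba^\alpha t^m\in q^\Z$.
Let $\fa\subset\widehat{\mathfrak g}$ be generated by the Cartan subalgebra
and the root vectors $e_\beta$ of the integral roots.
Let $L^\fa\subset L$ be the $\fa$-submodule generated by all extremal vectors,
that is, the vectors whose weights are Weyl conjugate to $\Lambda_0$.
The following integral roots are called {\it singular}:
\begin{equation}\label{eq:singular}
\begin{aligned}
&\pm(\epsilon_1+\epsilon_2+m\delta)\ \mbox{ if } abt^m=1,&\quad
&\pm(\epsilon_1-\epsilon_2+m\delta)\ \mbox{ if } ab^{-1}t^m=1,\\
&\pm(\epsilon_3+\epsilon_4+m\delta)\ \mbox{ if } cdt^m=q,&
&\pm(\epsilon_3-\epsilon_4+m\delta)\ \mbox{ if } cd^{-1}t^m=1.
\end{aligned}
\end{equation}
If $t$ is not a root of unity, there are at most four such pairs.
Choose from each pair a root whose coefficient of $\delta$ is non-negative,
and let $\Sigma$ be the set of chosen roots.
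For an algebra $A$, we denote by $\Irr A$ the set of isomorphism classes of
{\it finite dimensional} irreducible representations.

Our results are collected in the next theorem.

\begin{thm}\label{thm:main}
Suppose that neither $q$ nor $t$ is a root of unity.
Let $a,b,c,d\in\C^*$ and $n\geq1$ be arbitrary.

(i) We have
\[
\sharp\Irr\HH=\dim\{v\in L^\fa[\Lambda_0-n\delta]\,;\
e_\beta v=0\mbox{ for all }\beta\in\Sigma\}.
\]

(ii) There are explicit parameters $(\ba',\kappa')$ and $(\ba'',\kappa'')$
of the rational degeneration $B_n$ (Definition \ref{defn:B}),
independent of $n$, and a bijection
\[
\Irr\HH\ \cong\bigsqcup_{n'+n''=n}
\Irr B_{n'}(\ba',\kappa')\times\Irr B_{n''}(\ba'',\kappa'').
\]

(iii-1) Let $q$ and $t$ be multiplicatively independent.
Let $\Delta_0$ be the root system formed by the $\alpha$ with
$\ba^\alpha\in q^\Z t^\Z$, and define $\sigma\in\R\Delta_0$ by
$\ba^\alpha t^{(\alpha,\sigma)}\in q^\Z$ $(\alpha\in\Delta_0)$. Then
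\[
\sharp\Irr\HH=\sum_\mu\sum_{J\subset\Sigma}(-1)^{\sharp J}
\dim V(\mu)\Bigl[\sigma+\sum_{\beta\in J}\bar\beta\Bigr].
\]
Here $\mu$ runs over the dominant elements of $\sigma+\Z\Delta_0$ with
$|\mu|^2=|\sigma|^2+2n$, $V(\mu)$ is the irreducible module of highest weight
$\mu$ for the semisimple Lie algebra of $\Delta_0$,
and $\bar\beta$ is the finite part of $\beta$.

(iii-2) For all parameters, $\sharp\Irr\HH$ is at most the number of
$4$-tuples of partitions of total size $n$. This bound is attained.
\end{thm}

As an application, we find all parameters with a finite dimensional
representation among generic points of the hypersurfaces of \cite{Ka}
on which $q$ is not a root of unity.
In contrast to rank one, some of these representations
do not occur in the polynomial representation
(Example \ref{ex:kasatani}).

The proof is a reduction to the theorem of \cite{BL}, and it meets two obstacles.
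First, one cannot simply take logarithms of the parameters,
because the subgroup of $\C^*$ which they generate may have torsion.
We show that the finite dimensional representations depend only on
a family of lines with marked points and an action
of the infinite dihedral group, {\it up to homeomorphism}.
We then cut this family into pieces, and compare each piece with
a rational algebra.
Second, $B_n$ is only a corner of a symplectic reflection algebra,
and some representations are lost in the corner when $\Sigma\neq\emptyset$.
We identify the lost ones with representations of the algebras $B_s$, $s<n$,
at shifted parameters.

Several ingredients have predecessors.
Completing a Hecke algebra at its weights is Lusztig's method (\cite{Lu}).
Descriptions of weight modules by chambers of an arrangement were developed
by Webster (\cite{We}) and W.~Liu (\cite{Li}).
The difference-reflection realization of $B_n$ is due to Groenevelt (\cite{Gr}).
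The role of rectangular Young diagrams was discovered in \cite{EM,Ga}.
Lemma \ref{lem:move} is suggested by the behavior of the parameters
in Kato's exotic correspondence (\cite{Kt}).
The correction by $\Sigma$ is in the spirit of a conjecture in \cite{BL}
for quantizations of infinite homological dimension.
We do not treat the case where $q$ or $t$ is a root of unity,
and we do not compute dimensions or characters.

\medskip

The plan of the paper is as follows.

Section 2 fixes notations for the two algebras and for the affine Lie algebra.

Section 3 solves the counting problem for $B_n$.

Section 4 introduces configurations of marked lines, and describes
the finite dimensional representations of $\HH$ and $B_n$ by them.

Section 5 compares the two kinds of configurations, proves
Theorem \ref{thm:main}, and gives examples.

\section{Notations and basic properties}

\subsection{The double affine Hecke algebra}\label{subsect:daha}

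Let $W_0$ be the group of signed permutations of $n$ letters, and let
$W=\Z^n\rtimes W_0=\langle s_0,\ldots,s_n\rangle$ be the affine Weyl group.
We write $\bar w\in W_0$ for the image of $w\in W$.
The group $W$ acts on $x\in(\C^*)^n$ and on $v\in\R^n$.
For $0<i<n$, $s_i$ exchanges the $i$-th and $(i+1)$-th coordinates, and
\[
s_0:\ x_1\mapsto qx_1^{-1},\ v_1\mapsto1-v_1,\qquad
s_n:\ x_n\mapsto x_n^{-1},\ v_n\mapsto-v_n.
\]
The fundamental alcove is $A_0=\{\frac12>v_1>\cdots>v_n>0\}$.

The algebra $\HH$ has generators $T_0,\ldots,T_n$ and
$X_1^{\pm1},\ldots,X_n^{\pm1}$.
We work over $\C$ with the conventions of \cite[\S2.1]{Ka}, so that
\[
a=t_n^{1/2}u_n^{1/2},\quad b=-t_n^{1/2}u_n^{-1/2},\quad
c=q^{1/2}t_0^{1/2}u_0^{1/2},\quad d=-q^{1/2}t_0^{1/2}u_0^{-1/2}.
\]
Thus the four cases of (\ref{eq:singular}) occur when
$-t_n$, $-u_n$, $-t_0$, $-u_0$, respectively, lie in $t^\Z$.
Put $t_i=t$ for $0<i<n$.
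The Noumi representation sends $X_i$ to $x_i$ and $t_i^{1/2}T_i$ to
$t_i+\theta_i$, where $\theta_i=f_i(s_i-1)$ and
\begin{equation}\label{eq:f}
\begin{gathered}
f_0=\frac{(1-cx_1^{-1})(1-dx_1^{-1})}{1-qx_1^{-2}},\qquad
f_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2},\\
f_i=\frac{1-tx_ix_{i+1}^{-1}}{1-x_ix_{i+1}^{-1}}\quad(0<i<n).
\end{gathered}
\end{equation}
For each $w\in W$, fix a reduced expression $s_{i_1}\cdots s_{i_l}$ and put
$\theta_w=\theta_{i_1}\cdots\theta_{i_l}$. Then
\begin{equation}\label{eq:leading}
\theta_w=\Bigl(\prod_{j=1}^l s_{i_1}\cdots s_{i_{j-1}}(f_{i_j})\Bigr)w
+(\mbox{terms of smaller length}).
\end{equation}
Since $q$ is not a root of unity, $W$ acts faithfully on $\C(x)$.
The elements $X^\mu T_w$ span $\HH$ (\cite{Sa}),
and their images are independent by (\ref{eq:leading}).
So we identify $\HH$ with a subalgebra of $\C(x)\rtimes W$.
It is a free left $\C[x^{\pm1}]$-module with basis $\{\theta_w\}$.

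\subsection{The rational degeneration}

Let $\kappa\in\C\setminus\{0\}$ and $\ba=(a,b,c,d)\in\C^4$. Put
\[
\alpha_1=-\epsilon_1-\epsilon_2,\quad\alpha_2=\epsilon_2-\epsilon_1,\quad
\alpha_3=-\epsilon_3-\epsilon_4,\quad\alpha_4=\epsilon_4-\epsilon_3,\quad
\alpha_*=\epsilon_1+\epsilon_3.
\]
These roots form the affine diagram of type $D_4$ with center $*$.
We take $3$ as the extending vertex. Put
$\lambda_i=(\alpha_i,\ba)+\delta_{i,3}$, so that
$\lambda_1+\lambda_2+\lambda_3+\lambda_4+2\lambda_*=1$.

\begin{defn}[rational degeneration (\cite{EGO})]\label{defn:B}\normalfont
The algebra $B_n=B_n(\ba,\kappa)$ is generated by $\mathfrak S_n$ and
elements $Y_{l,k}$ $(1\leq l\leq n,\ 1\leq k\leq4)$, with the relations
\begin{gather*}
wY_{l,k}w^{-1}=Y_{w(l),k}\quad(w\in\mathfrak S_n),\qquad
Y_{l,k}(Y_{l,k}+\lambda_k)=0,\\
\sum_kY_{l,k}=\lambda_*+\kappa\sum_{m\neq l}s_{lm},\qquad
[Y_{l,k},Y_{m,k'}]=\delta_{k,k'}\,\kappa(Y_{l,k}-Y_{m,k})s_{lm}\quad(l\neq m).
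\end{gather*}
Here $s_{lm}$ is the transposition. We put $B_0=\C$.
\end{defn}

To treat both algebras at once, we put $G=\C^*$ for $\HH$ and $G=\C$ for $B_n$.
In the rational case the symbols $q$, $t$, $xy$, $x^{-1}$ stand for
$1$, $\kappa$, $x+y$, $-x$.
This convention defines the action of $W$ on $G^n$, the integral and
singular roots, and $\fa$, $\Sigma$ for $B_n$.
For instance, $\alpha+m\delta$ is integral if $(\alpha,\ba)+m\kappa\in\Z$.
The singular roots are the $\pm(\alpha_k+j\delta)$, $1\leq k\leq 4$,
with $\lambda_k+j\kappa=0$.

\subsection{The generating function}

Let $F_n$ be the dimension in Theorem \ref{thm:main} (i), and put
$F=\sum_{n\geq0}F_n\zeta^n$.
The roots in $\Sigma$ are orthogonal, so they give commuting copies of
$\mathfrak{sl}_2$ in $\fa$.
The weight $\Lambda_0-n\delta$ is dominant for each copy. Therefore
\begin{equation}\label{eq:alternating}
F_n=\sum_{J\subset\Sigma}(-1)^{\sharp J}
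\dim L^\fa\Bigl[\Lambda_0-n\delta+\sum_{\beta\in J}\beta\Bigr].
\end{equation}
In particular, $F$ does not depend on the choice of $\Sigma$.
If no root is integral, then $F=1$.

For $K\subset\{1,2,3,4\}$, we say that $\pm\epsilon_k\pm\epsilon_l+m\delta$
is {\it supported on} $K$ if $k,l\in K$.
Let $F^K$ be defined as $F$, using only the integral and singular roots
supported on $K$.

\begin{lem}\label{lem:factor}
Let $\{1,2,3,4\}=K'\sqcup K''$ with $\sharp K'=\sharp K''=2$.
If every integral root is supported on $K'$ or on $K''$,
then $F=F^{K'}F^{K''}$.
\end{lem}
\begin{proof}
In the Frenkel-Kac construction (\cite[Ch.~14]{Kac}), $L$ is the Fock space of
the root lattice $Q$ of $D_4$, and the extremal vectors are the $e^\gamma$
$(\gamma\in Q)$.
Let $Q',Q''$ be the sublattices spanned by the finite roots supported on
$K',K''$. They are orthogonal, so $L$ contains the tensor product
$L'\otimes L''$ of their Fock spaces.
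The root vectors supported on $K'$ act on $L'$, and those supported on $K''$
act on $L''$.
Only the $e^\gamma$ with $\gamma\in Q'\oplus Q''$ contribute to
$\bigoplus_nL^\fa[\Lambda_0-n\delta]$.
Hence this graded space is the tensor product of the corresponding spaces
for $K'$ and $K''$.
Each $e_\beta$ $(\beta\in\Sigma)$ acts on one factor,
so the joint kernel is also a tensor product.
\end{proof}

\section{The rational case}

The goal of this section is the following theorem.

\begin{thm}\label{thm:rational}
For all $\ba\in\C^4$ and $\kappa\neq0$, we have $\sharp\Irr B_n=F_n$.
\end{thm}

\subsection{Symplectic reflection algebras}

We use the algebra $\A_n=\A_n(\ba,\kappa)$ of Gan and Ginzburg (\cite{GG}).
It is generated by $\mathfrak S_n$, by orthogonal idempotents $e_\bi$
$(\bi\in\{*,1,2,3,4\}^n)$ with sum $1$, and by arrows $\uu_{l,k}$, $\dd_{l,k}$.
We call $l$ a {\it site} and $i_l$ its {\it label}.
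The arrow $\uu_{l,k}$ changes the label of the site $l$ from $k$ to $*$,
and $\dd_{l,k}$ changes it from $*$ to $k$.
The group $\mathfrak S_n$ permutes the sites. The relations are
\begin{align}
\sum_k\uu_{l,k}\dd_{l,k}e_\bi
&=\Bigl(\lambda_*+\kappa\sum_{m\neq l,\ i_m=*}s_{lm}\Bigr)e_\bi&&(i_l=*),
\label{eq:A1}\\
\dd_{l,k}\uu_{l,k}e_\bi
&=-\Bigl(\lambda_k+\kappa\sum_{m\neq l,\ i_m=k}s_{lm}\Bigr)e_\bi&&(i_l=k),
\label{eq:A2}\\
[\dd_{l,k},\uu_{m,k}]e_\bi&=\kappa s_{lm}e_\bi&&(i_l=*,\ i_m=k),
\label{eq:A3}
\end{align}
and all other pairs of arrows at different sites commute.

Let $\Gamma_1\subset SL_2(\C)$ be the quaternion group,
$\Gamma_n=\mathfrak S_n\ltimes\Gamma_1^n$, and $V=(\C^2)^n$.
Let $\SH_n$ be the symplectic reflection algebra of $(V,\Gamma_n)$
with the parameters corresponding to $(\lambda,\kappa)$.
It is filtered, with $\gr\SH_n=\C[V^*]\rtimes\Gamma_n$ (\cite{EG}).
We quote four results.

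\medskip
{\bf (Q1)} (\cite[Theorem 3.5.2]{GG}, \cite[\S2.3]{EGO}.)
The $e_\bi$ can be identified with primitive idempotents of $\C\Gamma_1^n$,
one for each irreducible representation.
Then $\A_n$ is the corner of $\SH_n$ given by their sum,
and it is Morita equivalent to $\SH_n$.

\medskip
{\bf (Q2)} (\cite[\S2.3]{EGO}.)
The map $Y_{l,k}\mapsto\uu_{l,k}\dd_{l,k}$ identifies $B_n$ with
$e_{(*,\ldots,*)}\A_ne_{(*,\ldots,*)}$.

\medskip
{\bf (Q3)} (Etingof's conjecture, \cite[Theorem 1.2]{BL}.)
For all parameters,
\[
\sharp\Irr\A_n=\sharp\Irr\SH_n=\dim L^\fa[\Lambda_0-n\delta],
\]
where $\fa$ is defined by the real roots $\alpha+m\delta$ with
$(\alpha,\ba)+m\kappa\in\Z$.
As explained in \cite{BL}, the passage from quantized quiver varieties to
$\SH_n$ uses the derived equivalences of \cite{GL}.
For $n=1$, see also \cite{CBH}.

\medskip
{\bf (Q4)} (\cite[Theorem 1.2.1 and \S2.5]{Lo}.)
Regard the parameters as variables.
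Let $y\in V^*$ have stabilizer $\Gamma_y$.
The completion of the symplectic reflection algebra at the orbit of $y$
is isomorphic, over the parameters, to the matrix algebra of size
$|\Gamma_n/\Gamma_y|$ over the completion at $0$ of the algebra of
$(V,\Gamma_y)$.
Modulo the parameters, this is the standard isomorphism given by translation
to $y$ and induction from $\Gamma_y$ to $\Gamma_n$.

\begin{lem}\label{lem:GK}
(i) A quotient of $B_n$ by a non-zero ideal is zero or has
Gelfand-Kirillov dimension less than $2n$.

(ii) Let $n=s+r$ and let $T$ be a finite dimensional $\SH_r$-module.
Let $e,f\in\C\Gamma_n$ be idempotents such that
$e\Ind_{\Gamma_r}^{\Gamma_n}T\neq0$ and $f\Ind_{\Gamma_r}^{\Gamma_n}T=0$.
Then $e(\SH_n/\SH_nf\SH_n)e$ is non-zero and has Gelfand-Kirillov dimension
at least $2s$.
\end{lem}
\begin{proof}
Put $Z=\C[V^*]^{\Gamma_n}$.

(i) By (Q1) and (Q2), $\gr B_n$ is a corner of $\C[V^*]\rtimes\Gamma_n$.
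It is a finite torsion-free $Z$-module, and it becomes a simple algebra over
the fraction field of $Z$.
So every non-zero ideal of $\gr B_n$ meets $Z\setminus\{0\}$.

(ii) Take $y\in V^*$ with stabilizer $\Gamma_r$, and write $V=V_0\oplus V_+$
with $V_0=V^{\Gamma_r}$. Then $\dim V_0=2s$.
Let $\mathbb W$ be the formal Weyl algebra of $V_0$ over $\C[[\hbar]]$,
with commutators of order $\hbar^2$.
The completed algebra of $(V,\Gamma_r)$ acts on $\mathbb W\otimes T$:
the parameters act as $\hbar^2$ times their values, $V_0$ acts on $\mathbb W$,
and $V_+$ acts on $T$ by $\hbar$ times the given action.
By (Q4), we obtain a module $M$ over the Rees algebra of $\SH_n$.
It is $\hbar$-torsion-free and $\hbar$-adically separated, and
\[
M/\hbar M=\widehat{\mathcal O}\otimes\Ind_{\Gamma_r}^{\Gamma_n}T,
\]
where $\widehat{\mathcal O}$ is the completed local ring of $V_0^*$ at $y$.
Here $Z$ acts on the first factor and $\Gamma_n$ on the second.

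We have $fM\subset\hbar M$, hence $fM=0$.
Put $I=\SH_nf\SH_n$.
Since $M$ is torsion-free, $\gr I$ annihilates $M/\hbar M$.
As $e(M/\hbar M)\neq0$, every $\varphi\in Z$ with $\varphi e\in\gr I$
vanishes on $V_0^*$.
So the $Z$-module $\gr(e(\SH_n/I)e)$ has support of dimension at least $2s$.
\end{proof}

\subsection{Difference-reflection operators}

In the rational case, define $\theta_i=f_i(s_i-1)\in\C(x)\rtimes W$ by
\begin{equation}\label{eq:frat}
f_0=\frac{(x_1-c)(x_1-d)}{1-2x_1},\quad
f_i=\frac{x_i-x_{i+1}+\kappa}{x_i-x_{i+1}},\quad
f_n=\frac{(x_n+a)(x_n+b)}{2x_n}.
\end{equation}
The next statement is found in \cite{Gr}.
We include a proof in order to fix the parameters.

\begin{prop}\label{prop:operators}
The algebra $B_n$ is isomorphic to the subalgebra of $\C(x)\rtimes W$ generated
by $\C[x]$ and $\theta_0,\ldots,\theta_n$.
This subalgebra is a free left $\C[x]$-module with basis $\{\theta_w\}$.
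\end{prop}
\begin{proof}
Put $\sigma_i=1+\theta_i$ $(0<i<n)$. Direct computation gives
\[
\sigma_ix_{i+1}\sigma_i=x_i+\kappa\sigma_i,\quad
\theta_n^2=-(a+b)\theta_n,\quad(\theta_n+x_n+a)(\theta_n+x_n+b)=0.
\]
In (\ref{eq:f}), replace $q,t,a_k,x_i$ by
$e^\hbar,e^{\hbar\kappa},e^{\hbar a_k},e^{\hbar x_i}$.
Then $T_i=\sigma_i+O(\hbar)$ and $T_i^2=1+\hbar\kappa\sigma_i+O(\hbar^2)$
for $0<i<n$, while $T_n$ is proportional to $1+\hbar\theta_n+O(\hbar^2)$.
So the $\sigma_i$ satisfy the relations of $\mathfrak S_n$.
For $n\geq2$, put $\sigma=\sigma_{n-1}$.
The coefficient of $\hbar^2$ in $[T_n,T_{n-1}T_nT_{n-1}]=0$ gives
\begin{equation}\label{eq:reflection}
[\theta_n,\ \sigma\theta_n\sigma+\kappa\sigma]=0.
\end{equation}
The substitution $x_i\mapsto\frac12-x_{n+1-i}$,
$(a,b)\mapsto(c-\frac12,d-\frac12)$ gives the corresponding relations for
$\theta_0$.
Thus the $\theta_i$ satisfy quadratic relations, and they satisfy the braid
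relations up to shorter products.
Also $\theta_ig-s_i(g)\theta_i\in\C[x]$ for $g\in\C[x]$.
Together with (\ref{eq:leading}), this proves the second assertion.

Send $s_{i,i+1}$ to $\sigma_i$, and put
\[
Y_{n,1}=-\theta_n,\quad Y_{n,2}=\theta_n+x_n+a,\quad
Y_{1,3}=-\theta_0,\quad Y_{1,4}=\theta_0-x_1+c.
\]
Each $Y_{l,k}$ in this list commutes with the stabilizer of $l$,
so the other $Y_{l,k}$ are defined by conjugation.
The quadratic relations were checked above.
The linear relation follows from
$Y_{1,1}+Y_{1,2}=x_1+a+\kappa\sum_{m>1}s_{1m}$.

It remains to check the commutators.
Clearly $Y_{n,1},Y_{n,2}$ commute with $Y_{1,3},Y_{1,4}$.
Relation (\ref{eq:reflection}) reads
$[Y_{n,1},Y_{n-1,1}]=\kappa[Y_{n,1},\sigma]$,
which is the required relation for $k=k'=1$.
Both $Y_{n,1}$ and $Y_{n,2}$ commute with
$x_{n-1}+a=Y_{n-1,1}+Y_{n-1,2}-\kappa\sigma$.
Hence $[Y_{n,1},Y_{n-1,2}]=0$.
Conjugation by $\sigma$ gives $[Y_{n,2},Y_{n-1,1}]=0$, and then
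$[Y_{n,2},Y_{n-1,2}]=\kappa[Y_{n,2},\sigma]$.
The case $k,k'\in\{3,4\}$ follows by the substitution above.

We obtain a surjection from $B_n$ onto the subalgebra.
The basis $\{x^\mu\theta_w\}$ shows that the latter has Gelfand-Kirillov
dimension at least $2n$. By Lemma \ref{lem:GK} (i), the map is injective.
\end{proof}

\subsection{The representations lost in the corner}

Let $K_s$ be the set of $k\in\{1,2,3,4\}$ such that
$j_k=-\lambda_k/\kappa$ is an integer. Put $\sgn(0)=+1$.
We may take $\Sigma=\{\beta_k\,;\,k\in K_s\}$ with
$\beta_k=\sgn(j_k)(\alpha_k+j_k\delta)$.
For $\bp=(p_k)\in\Z_{\geq0}^{K_s}$, put
\[
r(\bp)=\sum_kp_k(p_k+|j_k|),\qquad\gamma(\bp)=\sum_k\sgn(j_k)p_k\alpha_k.
\]

\begin{prop}[layers]\label{prop:layers}
There is a bijection
\[
\Irr\A_n(\ba,\kappa)\ \cong\bigsqcup_{r(\bp)\leq n}
\Irr B_{n-r(\bp)}(\ba-\kappa\gamma(\bp),\kappa).
\]
\end{prop}
\begin{proof}
Fix $0\leq s\leq n$.
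Let $\bar\A$ be the quotient of $\A_n$ by the ideal generated by the $e_\bi$
with more than $s$ labels $*$.
For $\br=(r_1,\ldots,r_4)$ with sum $n-s$, let $e_\br$ be the idempotent of
the sequence $(*^s,1^{r_1},\ldots,4^{r_4})$.

\underline{Step 1}\quad
Let $\bi$ and $\bi'$ have exactly $s$ labels $*$.
We claim that $e_{\bi'}\bar\A e_\bi$ is spanned by products of permutations and
the elements $Y_{l,k}=\uu_{l,k}\dd_{l,k}$.

Use induction on the number of arrows in a monomial.
Modulo shorter monomials, arrows at different sites commute,
so a monomial is a permutation times one path at each site.
Suppose that a non-trivial path starts at a label $k\neq*$.
We can let its first arrow act before all others.
The monomial then passes through $s+1$ labels $*$, so it is zero.
If a non-trivial path ends at $k\neq*$, we let its last arrow act last,
with the same result.
The remaining non-trivial paths are loops at $*$.
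They are products of the $Y_{l,k}$, and the claim follows.

In particular, $e_{\br'}\bar\A e_\br=0$ for $\br'\neq\br$.
For an irreducible $\A_n$-module $M$, take the largest $s$ such that
$e_\bi M\neq0$ for some $\bi$ with $s$ labels $*$.
Then $M$ is an $\bar\A$-module, and $e_\br M\neq0$ for a unique $\br$.
By the usual theory of idempotents, $M\mapsto e_\br M$ is a bijection onto
the irreducible modules of the algebras $e_\br\bar\A e_\br$,
where $s$ and $\br$ vary.
Since $\bar\A$ is noetherian, $\bar\A e_\br$ is a finitely generated right
$e_\br\bar\A e_\br$-module.
So $M$ is finite dimensional if and only if $e_\br M$ is.

\underline{Step 2}\quad
We find relations in $e_\br\bar\A e_\br$.
By Step 1, this algebra is generated by $\mathfrak S_s$,
the $Y_{l,k}$ $(l\leq s)$, and the group $\prod_k\mathfrak S_{r_k}$,
which commutes with the other generators.

If the site $m$ has label $k$, then $\uu_{m,k}e_\br=0$.
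By (\ref{eq:A2}), the Jucys-Murphy element of $\mathfrak S_{r_k}$ acts as
$-\lambda_k/\kappa$.
Its eigenvalues on an irreducible representation are the contents of the
removable boxes.
So the algebra is zero unless, for each $k$ with $r_k>0$, we have $k\in K_s$ and
\[
r_k=p_k(p_k+|j_k|)\quad\mbox{for some }p_k>0.
\]
Assume this, and put $p_k=0$ if $r_k=0$.
Then $\mathfrak S_{r_k}$ acts through the representation $\pi_k$ of
the rectangle with $r_k$ boxes whose corner has content $j_k$.
Put $\pi=\pi_1\boxtimes\cdots\boxtimes\pi_4$.

Let $l\leq s$, and let $m$ be a site with label $k$. By (\ref{eq:A3}),
\[
\uu_{l,k}s_{lm}\dd_{l,k}e_\br=s_{lm}\uu_{m,k}\dd_{l,k}e_\br=-\kappa e_\br.
\]
Hence (\ref{eq:A2}) gives $Y_{l,k}^2=-\lambda_kY_{l,k}+\kappa^2r_k$.
Put $Y'_{l,k}=Y_{l,k}+\kappa\sgn(j_k)p_k$ for $k\in K_s$,
and $Y'_{l,k}=Y_{l,k}$ otherwise.
Let $\lambda'$ correspond to $\ba'=\ba-\kappa\gamma(\bp)$, that is,
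\[
\lambda_k'=\lambda_k-2\kappa\sgn(j_k)p_k,\qquad
\lambda_*'=\lambda_*+\kappa\sum_k\sgn(j_k)p_k,
\]
with $\lambda'_k=\lambda_k$ for $k\notin K_s$.
The quadratic relation becomes $Y'_{l,k}(Y'_{l,k}+\lambda_k')=0$, and
(\ref{eq:A1}) is the linear relation of $B_s(\ba',\kappa)$.
For $l\neq m\leq s$, relation (\ref{eq:A3}) gives
\[
Y_{l,k}Y_{m,k}=\uu_{l,k}\uu_{m,k}\dd_{l,k}\dd_{m,k}+\kappa Y_{l,k}s_{lm},
\]
which yields the commutation relations. Thus we have a surjection
\begin{equation}\label{eq:surjection}
\End(\pi)\otimes B_s(\ba',\kappa)\longrightarrow e_\br\bar\A e_\br.
\end{equation}

\underline{Step 3}\quad
We show that (\ref{eq:surjection}) is injective. Put $r=n-s$.
Let $T$ be the representation of $\mathfrak S_r$ induced from $\pi$,
graded by the labels in the obvious way.
Letting all arrows act by zero makes $T$ an $\A_r$-module,
because (\ref{eq:A2}) holds and the label $*$ does not occur.
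Regard it as an $\SH_r$-module by (Q1).

The idempotent $e_\bi$ acts non-trivially on $\Ind_{\Gamma_r}^{\Gamma_n}T$
exactly when each label $k$ occurs at least $r_k$ times in $\bi$.
So Lemma \ref{lem:GK} (ii) applies to $e=e_\br$ and the sum $f$ of the $e_\bi$
with more than $s$ labels $*$.
Hence $e_\br\bar\A e_\br$ is non-zero, of Gelfand-Kirillov dimension
at least $2s$.
By Lemma \ref{lem:GK} (i), the map (\ref{eq:surjection}) is an isomorphism.
Together with Step 1, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $A(\bp)$ and $B(\bp)$ be the numbers of finite dimensional irreducible
representations of $\A_{n-r(\bp)}$ and $B_{n-r(\bp)}$ at the parameter
$\ba-\kappa\gamma(\bp)$. They are zero if $r(\bp)>n$.
At this parameter $K_s$ and $\sgn(j_k)$ are unchanged,
and $|j_k|$ becomes $|j_k|+2p_k$.
So Proposition \ref{prop:layers} gives
$A(\bp)=\sum_{\bp'\geq\bp}B(\bp')$. Therefore
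\[
B(0)=\sum_{\bp\in\{0,1\}^{K_s}}(-1)^{\sum p_k}A(\bp).
\]
Put $\gamma=\gamma(\bp)$.
The translation by $-\gamma$ in the Weyl group of $\widehat{\mathfrak g}$
(\cite[\S6.5]{Kac}) acts by
\[
\alpha+m\delta\mapsto\alpha+(m+(\alpha,\gamma))\delta,\qquad
\Lambda_0-n\delta+\sum_kp_k\beta_k\mapsto\Lambda_0-(n-r(\bp))\delta.
\]
It permutes the extremal weights, and it sends the integral roots for $\ba$
to those for $\ba-\kappa\gamma$. Hence (Q3) gives
$A(\bp)=\dim L^\fa[\Lambda_0-n\delta+\sum_kp_k\beta_k]$.
Now use (\ref{eq:alternating}).
\end{proof}

\section{Configurations of marked lines}

\subsection{Configurations and their modules}

Let $\D=\langle\tau,\iota\,;\,\iota^2=1,\ \iota\tau\iota=\tau^{-1}\rangle$
be the infinite dihedral group.

\begin{defn}[configurations]\normalfont
A {\it configuration} is a disjoint union $\X$ of oriented topological lines,
with an action of $\D$ and finitely many {\it marked points} $\rho_k\in\X$,
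which may coincide.
We require that $\tau$ preserves the orientations and has no periodic points,
and that $\iota$ reverses the orientations.
An {\it isomorphism} is an equivariant homeomorphism which preserves
the orientations and each marked point.
A {\it piece} of $\X$ is the union of the $\D$-translates of one line,
with the marked points lying on it.
\end{defn}

For $\xi\in\X^n$, put $\xi_{-i}=\iota\xi_i$.
Take variables $z_1,\ldots,z_n$ and put $z_{-i}=-z_i$.
Then $W_0$ acts on $\X^n$ and on $\C[z]$.
Below, $i$ and $j$ run over $\pm1,\ldots,\pm n$.

\begin{defn}[walls]\normalfont
The {\it root walls} are the fixed loci $\xi_i=\xi_j$ $(i\neq j)$ of the
reflections $s\in W_0$. To such a wall we attach the root $z_i-z_j$,
with an arbitrary fixed sign, and the operator $\partial_s=(z_i-z_j)^{-1}(s-1)$.
There are two kinds of {\it zero walls}, each with a lower side and a
linear form:
\begin{center}
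\begin{tabular}{lll}
wall&lower side&linear form\\\hline
$\xi_i=\rho_k$&$\xi_i<\rho_k$&$z_i$\\
$\xi_j=\tau\xi_i$ $(i\neq\pm j)$&$\xi_j<\tau\xi_i$&$z_j-z_i$
\end{tabular}
\end{center}
In the second row, $(i,j)$ and $(-j,-i)$ define the same wall,
which is counted once.
A point on no wall is {\it generic}.
A connected component of the set of generic points is a {\it chamber}.

Let $\xi,\xi'$ be generic points in one connected component of $\X^n$.
Let $\phi(\xi',\xi)$ be the product of the linear forms of the zero walls
which separate them and have $\xi'$ on the lower side.
Let $\psi(\xi',\xi)$ be the product of the roots of the root walls
which separate them.
\end{defn}

\begin{defn}[the category $\CC_n(\X)$]\normalfont
The objects of $\CC=\CC_n(\X)$ are the generic points.
The morphism spaces $\CC(\xi,\xi')\subset\C(z)\rtimes W_0$ form the smallest
family of linear subspaces which is closed under composition and contains
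the following elements.
\begin{description}
\item[(C1)] $\C[z]\subset\CC(\xi,\xi)$.
\item[(C2)] $w\in\CC(\xi,w\xi)$ for $w\in W_0$.
\item[(C3)] $\phi(\xi',\xi)\in\CC(\xi,\xi')$, if $\xi,\xi'$ lie in one
component and no root wall separates them.
\item[(C4)] $\phi(\xi,s\xi)\partial_s\in\CC(\xi,\xi)$, if $\xi,s\xi$ lie in one
component and every wall separating them coincides there with
the fixed locus of the reflection $s$.
\end{description}
A {\it finite module} is a linear functor $M$ from $\CC$ to finite dimensional
vector spaces such that the $z_i$ act nilpotently and
$\{\xi\,;\,M(\xi)\neq0\}$ is relatively compact in $\X^n$.
Let $\Irr_n\X$ be the set of classes of simple finite modules, and put
$N(\X)=\sum_{n\geq0}\sharp\Irr_n\X\cdot\zeta^n$, with constant term $1$.
\end{defn}

Points of one chamber are isomorphic by (C3).
So a finite module lives on finitely many bounded chambers.
Put $S=\C[[z]]$ and $\widehat\CC=S^{W_0}\otimes_{\C[z]^{W_0}}\CC$.
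By flatness, the morphism spaces of $\widehat\CC$ are the $S$-spans of those of
$\CC$ in $\mathrm{Frac}(S)\rtimes W_0$.
The two categories have the same finite modules.

\begin{lem}\label{lem:product}
(i) An isomorphism of configurations induces an isomorphism of the categories
$\CC_n$ which preserves $\phi$, $\psi$ and the finite modules.

(ii) We have
$\Irr_n\X\cong\bigsqcup_{\sum n_\Omega=n}\prod_\Omega\Irr_{n_\Omega}\Omega$,
where $\Omega$ runs over the pieces of $\X$.
\end{lem}
\begin{proof}
(i) The definitions use only the topology, the orientations, the action of $\D$
and the marked points.

(ii) The generators preserve the number $n_\Omega$ of coordinates in each piece.
By (C2), we may list the coordinates piece by piece.
Conjugating by permutations, we may do the same for all intermediate objects
in a product of generators.
No wall involves coordinates from two pieces.
So each generator is a tensor product of morphisms of the categories
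$\CC_{n_\Omega}(\Omega)$, and we obtain the tensor product of these categories.
Its simple finite modules are the outer tensor products of
simple finite modules.
\end{proof}

\subsection{The configuration attached to the parameters}

Let $H$ be $\HH$ or $B_n$. Give $G$ the discrete topology, and put
\[
\X=(G\times\R)/\bigl((x,v)\sim(qx,v+1)\bigr),\quad
\tau[x,v]=[tx,v],\quad\iota[x,v]=[x^{-1},-v].
\]
The lines are oriented by $v$. The marked points are
\[
\rho_k=[a_k,\nu_k],\qquad(\nu_1,\nu_2,\nu_3,\nu_4)=(0,0,\tfrac12,\tfrac12).
\]
We call $\X$ {\it multiplicative} if $H=\HH$, and {\it rational} if $H=B_n$.
It does not depend on $n$.

The integral and singular roots can be read off from $\X$.
The root $\epsilon_k-\epsilon_l+m\delta$ is integral if and only if
$\tau^m\rho_k$ and $\rho_l$ lie on one line,
and it is singular if and only if these points are equal.
The same holds for $\epsilon_k+\epsilon_l+m\delta$, with $\iota\rho_l$
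in place of $\rho_l$.

We have $\X^n=(G^n\times\R^n)/\Z^n$ and $\bar w[x,v]=[wx,wv]$.
Every wall is a hyperplane of the alcove decomposition of $\R^n$.
Fix $v^0\in A_0$, and put $\xi(x)=[x,v^0]$ for $x\in G^n$.
Each alcove of $\X^n$ contains exactly one point $w\xi(x)$ with
$w\in W_0$, $x\in G^n$, and it determines $w$ and $x$.

\begin{prop}\label{prop:equivalence}
(i) The category of finite dimensional $H$-modules is equivalent to the
category of finite $\CC_n(\X)$-modules.
The generalized weight space of weight $x$ is the value at $\xi(x)$.

(ii) Let $\xi,\xi'$ be generic, and let $W(\xi',\xi)$ be the set of $w\in W_0$
such that $w\xi$ and $\xi'$ lie in one component.
Then $\widehat\CC(\xi,\xi')$ is a free $S$-submodule of full rank in
$\bigoplus_{w\in W(\xi',\xi)}\mathrm{Frac}(S)w$.
Up to a unit, the determinant of a basis is
\[
\prod_{w\in W(\xi',\xi)}\phi(\xi',w\xi)/\psi(\xi',w\xi).
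\]
\end{prop}
\begin{proof}
\underline{Step 1}\quad
We complete $H$.
Let $\mathcal O$ be the ring of regular functions on $G^n$, and let $S_y$ be
its completion at $y$.
Since $H$ is free over $\mathcal O$, the module $S_y\otimes_{\mathcal O}H$ is
embedded in $\bigoplus_{w\in W}\mathrm{Frac}(S_y)w$.
For $h=\sum h_ww\in H$, put $h_{y,x}=\sum_{wx=y}h_ww$.
Let $\widehat H(x,y)$ be the $S_y$-span of all $h_{y,x}$.

Take $g_N\in\mathcal O$ which tend to $1$ in $S_x$, and to $0$ in the completions
at a sufficiently large finite set of other points.
Then $hg_N$ tends to $h_{y,x}$.
This sequence stays in the $S_y$-span of finitely many $\theta_w$,
which is complete. Hence $h_{y,x}\in S_y\otimes H$.
The element $(\theta_w)_{y,w^{-1}y}$ has the same leading term
(\ref{eq:leading}) as $\theta_w$.
So these elements form a basis of $S_y\otimes H$,
and those with $wx=y$ form a basis of $\widehat H(x,y)$.
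By continuity, $\widehat H(x,y)$ is stable under right multiplication by $S_x$.
Since $(hh')_{y,x}=\sum_{x'}h_{y,x'}h'_{x',x}$, we obtain a category
$\widehat H$. It is generated by the rings $S_x$ and the $(\theta_i)_{y,x}$.

Let $M=\bigoplus M_x$ be a finite dimensional $H$-module, with projections
$\mathrm{pr}_x$ to the generalized weight spaces.
The map $g\otimes h\mapsto g\,\mathrm{pr}_yh$ on $S_y\otimes H$ is continuous,
so it sends $h_{y,x}$ to $\mathrm{pr}_yh\,\mathrm{pr}_x$.
Thus $x\mapsto M_x$ is an $\widehat H$-module.
Conversely, on an $\widehat H$-module of finite total dimension,
$h$ acts by $\sum h_{y,x}$. These constructions are mutually inverse.

\underline{Step 2}\quad
We compare the generators.
Identify $S_y$ with $S$ by $z_i=\log(x_i/y_i)$ for $\HH$,
and by $z_i=x_i-y_i$ for $B_n$.
Then $w\in W$ acts as $\bar w$.
The map $w\mapsto\bar w$ is a bijection from $\{w\,;\,wx=y\}$ to
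$W(\xi(y),\xi(x))$, since $q$ has infinite order.
So $\widehat H(x,y)\subset\mathrm{Frac}(S)\rtimes W_0$.

The points $\xi=\xi(y)$ and $\xi'=\bar s_i\xi(s_iy)=[y,s_iv^0]$ lie in adjacent
alcoves. The hyperplane between them is a root wall if and only if $s_iy=y$.
This is also the condition for the denominator of $f_i$ to vanish at $y$,
and the zero is then simple.
The zero walls on this hyperplane with $\xi$ on the lower side are as follows.
\begin{center}
\begin{tabular}{lll}
$i=0$:&$\xi_1=\rho_k$ $(k=3,4)$,&present if $y_1=a_k$,\\
$0<i<n$:&$\xi_{i+1}=\tau\xi_i$,&present if $y_{i+1}=ty_i$,\\
$i=n$:&$\xi_{-n}=\rho_k$ $(k=1,2)$,&present if $y_n^{-1}=a_k$.
\end{tabular}
\end{center}
These are exactly the factors of the numerator of $f_i$ which vanish at $y$,
both in (\ref{eq:f}) and in (\ref{eq:frat}). Hence
\begin{equation}\label{eq:local}
f_i=(\mbox{unit})\cdot\phi(\xi,\xi')/\psi(\xi,\xi')\quad\mbox{in }
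\mathrm{Frac}(S_y).
\end{equation}
If $s_iy\neq y$, then $(\theta_i)_{y,y}\in S$, and $(\theta_i)_{y,s_iy}$ is a unit
times $\phi(\xi,\xi')\bar s_i$.
If $s_iy=y$, then $(\theta_i)_{y,y}$ is a unit times
$\phi(\xi,\bar s_i\xi)\partial_{\bar s_i}$.
Therefore $\widehat H(x,y)\subset\widehat\CC(\xi(x),\xi(y))$.

\underline{Step 3}\quad
We prove the opposite inclusion.
Every object is isomorphic to some $\xi(x)$, by a morphism (C3) inside its
chamber followed by a morphism (C2).
So it suffices to see that each generator, transported by these isomorphisms,
lies in $\widehat H$.

We may assume that the objects are of the form $w\xi(x)$.
The claim is then clear for (C1) and (C2).
A minimal gallery crosses each hyperplane at most once.
So a generator (C3) is a product of generators (C3) between adjacent alcoves,
and these were identified in Step 2.
In (C4), the chamber of $\xi$ contains an alcove with a face on the fixed locus
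of $s$. For this alcove the generator was also identified in Step 2.

Thus $\widehat H$ is equivalent to $\widehat\CC$.
A union of alcoves is relatively compact if and only if it is finite,
so (i) follows.
By (\ref{eq:leading}) and (\ref{eq:local}), the basis in Step 1 is triangular,
with diagonal entries $\phi(\xi(y),\bar w\xi(x))/\psi(\xi(y),\bar w\xi(x))$
up to units. This proves (ii).
\end{proof}

For a piece $\Omega$ of $\X$, the category $\CC_n(\Omega)$ is a full subcategory
of $\CC_n(\X)$.
So (ii) holds for every configuration isomorphic to such a piece.

\section{Finite dimensional representations for specialized parameters}

\subsection{The shape of a piece}\label{subsect:shape}

Let $\Omega$ be a piece of a multiplicative or rational configuration.
Choose a line $\{[x_0,v]\}\cong\R$ in it, and let $\D_0$ be its stabilizer.
Let $e\leq\infty$ be the order of $t$ in $G/q^\Z$.
The group $\D_0$ is generated by the following elements.
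\begin{itemize}
\item If $e<\infty$, then $t^e=q^m$ with $m\neq0$, and $\tau^e$ acts by
$v\mapsto v-m$.
\item If $x_0^2t^j=q^u$ for some integers $j,u$, then $\iota\tau^j$ acts by
$v\mapsto u-v$.
\end{itemize}
We have $\Omega=\D\times_{\D_0}\R$. Its marked points are
\begin{equation}\label{eq:marked}
\rho_k=(g_k,v_k),\qquad g_k\in\D,\quad v_k\in\nu_k+\Z\qquad(k\in K),
\end{equation}
for a subset $K=K(\Omega)$ of $\{1,2,3,4\}$.

\begin{lem}\label{lem:realize}
Data as above come from a piece of a rational configuration
if $e=\infty$ or $GCD(m,e)=1$.
\end{lem}
\begin{proof}
Take $\kappa=m/e$, or a real irrational $\kappa$ if $e=\infty$.
Take $x_0=(u-j\kappa)/2$ if $\D_0$ contains a reflection,
and $x_0\notin\R$ otherwise.
For $k\in K$, define $a_k$ by $[a_k,\nu_k]=g_k[x_0,v_k]$.
This is possible because $\pm v_k\in\nu_k+\Z$.
Take the other $a_k$ generic.
\end{proof}

\begin{lem}\label{lem:ratpiece}
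Let $\Omega$ be a piece of a rational configuration, and $K=K(\Omega)$.
Then $N(\Omega)=F^K$. In particular, $N(\Omega)=1$ if $\sharp K\leq1$.
If the $a_k$ $(k\notin K)$ are generic, then
$\Irr_n\Omega\cong\Irr B_n(\ba,\kappa)$.
\end{lem}
\begin{proof}
Replacing the $a_k$ $(k\notin K)$ by generic numbers does not change $\Omega$.
After this, every integral root is supported on $K$,
and every other piece has at most one marked point.
By Theorem \ref{thm:rational}, Proposition \ref{prop:equivalence} and
Lemma \ref{lem:product}, the product of the $N(\Omega')$ over all pieces
$\Omega'$ is $F^K$.
If $\sharp K\leq1$, then $F^K=1$, and hence $N(\Omega)=1$.
In general, this shows that the other pieces contribute the factor $1$.
\end{proof}

\subsection{Moving a marked point off a mirror}

We call a point with non-trivial stabilizer in $\D$ a {\it mirror}.
Its stabilizer has order two.

\begin{lem}\label{lem:move}
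Let $\Omega$ be a piece of a multiplicative configuration.
Let $\rho=\rho_k$ be a mirror such that $\D\rho$ contains no $\rho_l$
with $l\neq k$.
Let $\Omega'$ be obtained by moving $\rho$ to a sufficiently close point
$\rho'\neq\rho$.
If $\Omega'$ is isomorphic to a piece of a rational configuration,
then $\Irr_n\Omega\cong\Irr_n\Omega'$.
\end{lem}
\begin{proof}
Let $\eta$ be the distance from $\rho$ to $\rho'$.
We assume that $3\eta<v_i^0<\frac12-3\eta$ for all $i$.
Let $I$ be the closed interval of radius $2\eta$ around $\rho$,
and put $U=\D I$.
This is a disjoint union of intervals, and it contains no $\rho_l$ with $l\neq k$.

Call $\xi\in\Omega^n$ {\it outer} if no coordinate lies in $U$.
The points $w\xi(x)$ are outer.
An outer point lies on the same side of corresponding walls of $\Omega$ and
$\Omega'$. So $\phi$ and $\psi$ agree on outer points.
Write $\CC=\CC_n(\Omega)$ and $\CC'=\CC_n(\Omega')$.

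\underline{Step 1}\quad
We show that $\widehat\CC$ is equivalent to the full subcategory of
$\widehat\CC'$ on the outer points.
Each generic outer point is isomorphic to some $\xi(x)$ in both categories.
So it suffices to prove
\begin{equation}\label{eq:corner}
\widehat\CC(\xi(x),\xi(y))=\widehat\CC'(\xi(x),\xi(y)).
\end{equation}

The generators found in Step 2 of the proof of
Proposition \ref{prop:equivalence} are also generators of $\widehat\CC'$,
or products of them, with one exception.
The exception is the generator (C4) at $\xi=\xi(x)$ when $\iota\rho=\rho$ and
$s$ reflects one coordinate $\xi_j$ through $\rho$.
This generator is $\pm z_j\partial_s$.
Move $\xi_j$ towards $\rho$ until its distance from $\rho$ is less than $\eta$,
and call the result $\xi'$.
Exactly one wall of $\Omega'$ is crossed, and
$\partial_s\in\CC'(\xi',\xi')$. Hence $\CC'(\xi,\xi)$ contains
\[
\phi(\xi,\xi')\partial_s\phi(\xi',\xi)=\pm z_j\partial_s\
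\mbox{ or }\ \pm\partial_sz_j.
\]
Since $z_j\partial_s+\partial_sz_j$ is a constant, it contains $z_j\partial_s$.

Thus the left hand side of (\ref{eq:corner}) is contained in the right hand side.
By Proposition \ref{prop:equivalence} (ii), they are free $S$-modules of the
same rank with the same determinant. So they are equal.

\underline{Step 2}\quad
Let $M$ be a simple $\widehat\CC'$-module.
The morphism spaces are finite over the central local ring $S^{W_0}$.
By Nakayama's lemma, the values of $M$ are finite dimensional,
and the $z_i$ act nilpotently.
We claim that if $M(\xi)\neq0$, then $M(\xi')\neq0$ for an outer point $\xi'$
whose coordinates are within $5\eta$ of those of $\xi$.

Allow each coordinate of $\xi$ lying in $U$ to move within distance $3\eta$ of
the center of its interval.
Among the generic points so obtained at which $M$ is non-zero, take a point
$\xi'$ with the least number $r$ of coordinates in $U$.
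Suppose that $r>0$. We may assume that these are the first $r$ coordinates.

Take an open interval $I'\supset I$ centered at $\rho$, of radius less than
$3\eta$, such that $\Omega_0=\D I'$ contains none of $\xi'_{r+1},\ldots,\xi'_n$.
With the marked point $\rho'$, the set $\Omega_0$ is a configuration.
No wall involving $\xi'_{r+1},\ldots,\xi'_n$ or another marked point is met
when the first $r$ coordinates move in $\Omega_0$.
Hence appending $\xi'_{r+1},\ldots,\xi'_n$ defines a functor
$\CC_r(\Omega_0)\to\CC'$.

Restrict $M$ along this functor, and keep only the components of $\Omega_0^r$
which contain a signed permutation of $(\xi_1',\ldots,\xi_r')$.
The resulting module is non-zero.
By the minimality of $r$, it vanishes outside $U^r$. So it is a finite module.
On the other hand, $\Omega_0=\D\times_{\D_\rho}I'$ has one marked point,
and it is isomorphic to a rational piece with $e=\infty$ by
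Lemma \ref{lem:realize}.
This contradicts Lemma \ref{lem:ratpiece}, and the claim is proved.

\underline{Step 3}\quad
Restriction to a full subcategory is a bijection from the simple modules which
do not vanish on it to the simple modules of the subcategory.
By Step 2, no simple $\widehat\CC'$-module vanishes on the outer points.
Step 2 also shows that its support is relatively compact
if and only if the support of its restriction is.
The lemma follows from Step 1.
\end{proof}

\subsection{Reduction to the rational case}

\begin{prop}\label{prop:match}
Let $\Omega$ be a piece of a multiplicative configuration, and $K=K(\Omega)$.
There is a piece $\Omega^{\mathrm{rat}}$ of a rational configuration with
$K(\Omega^{\mathrm{rat}})=K$, with the same integral and singular roots
supported on $K$, and with $\Irr_n\Omega\cong\Irr_n\Omega^{\mathrm{rat}}$
for all $n$.
\end{prop}
\begin{proof}
We use the notations of \S\ref{subsect:shape}.
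If $e=\infty$, apply Lemma \ref{lem:realize}.

Let $e<\infty$.
We will choose integers $m'$ and $u'$, where $m'$ is prime to $e$,
has the sign of $m$, and has large absolute value.
They define a second action of $\D_0$ on $\R$.
Suppose that an increasing homeomorphism $f$ of $\R$ intertwines the two actions
and satisfies
\begin{equation}\label{eq:classes}
f(v_k)\in\nu_k+\Z\qquad(k\in K).
\end{equation}
Then $(g,v)\mapsto(g,f(v))$ is an isomorphism from $\Omega$ to a rational piece,
by Lemma \ref{lem:realize}.
It preserves the integral and singular roots, and we are done by
Lemma \ref{lem:product} (i).

If $\D_0$ contains no reflection, we may assume $0\leq v_k\leq|m|-\frac12$.
Take $f$ to be the identity on this interval, and extend it equivariantly.

Now let $\D_0$ contain a reflection.
We may assume that the $v_k$ lie in the fundamental domain
$[u/2,(u+|m|)/2]$.
Any increasing homeomorphism from it to $[u'/2,(u'+|m'|)/2]$ extends
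equivariantly.
Note that $v_k=v_l$ implies $\nu_k=\nu_l$.
Since $|m'|$ is large, (\ref{eq:classes}) can be arranged for all $v_k$ in
the interior. For the end points, there are three cases.

(a) If $e$ or $m$ is odd, take $m'\equiv m$ mod $2$ and $u'=u$.
Both end points keep their classes modulo $\Z$.

(b) If at most one end point is marked, take any $m'$, and choose the parity of
$u'$ so that this end point keeps its class.

(c) In the remaining case, $m$ is even and both end points are marked.
They differ by an integer, so all $k$ with $v_k$ at an end point have the same
$\nu_k$. Only two indexes have a given value of $\nu_k$.
Hence each end point carries exactly one marked point.
Move one of them slightly into the interior.
This does not change the integral and singular roots.
The argument of (b) shows that the new configuration is isomorphic to a rational
piece, which can be chosen independently of the size of the move.
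Now apply Lemma \ref{lem:move}.
\end{proof}

Case (c) does occur. For $t=-q$ and $\ba=(1,-1,q,1)$, we have $e=m=2$,
the fundamental domain is $[0,1]$, and
$(v_1,v_2,v_3,v_4)=(0,1,\frac12,\frac12)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i), (ii)]
By Proposition \ref{prop:equivalence}, Lemma \ref{lem:product} and
Proposition \ref{prop:match},
\[
\Irr\HH\cong\bigsqcup_{\sum n_\Omega=n}\prod_\Omega
\Irr_{n_\Omega}\Omega^{\mathrm{rat}}.
\]
By Lemma \ref{lem:ratpiece}, only the pieces with at least two marked points
can have $n_\Omega>0$.
There are at most two such pieces, and for each of them
$\Irr_{n_\Omega}\Omega^{\mathrm{rat}}$ is the set $\Irr B_{n_\Omega}$ for the
parameters given in Lemma \ref{lem:realize}.
If there are fewer than two, we add generic rational parameters.
This proves (ii).

Every integral root is supported on $K(\Omega)$ for one of these pieces.
By Lemma \ref{lem:ratpiece} and Lemma \ref{lem:factor},
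\[
1+\sum_{n\geq1}\sharp\Irr\HH\cdot\zeta^n=\prod_\Omega F^{K(\Omega)}=F.
\]
This proves (i).
\end{proof}

\subsection{The case where $q$ and $t$ are independent}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii-1)]
The integral roots are $\alpha+(\alpha,\sigma)\delta$ $(\alpha\in\Delta_0)$.
So $\fa$ is reductive, with root system isomorphic to $\Delta_0$.
The extremal weights of $L$ are $\Lambda_0+\gamma-\frac12|\gamma|^2\delta$
$(\gamma\in Q)$, and only those with $\gamma\in\Z\Delta_0$ contribute to
(\ref{eq:alternating}).
Such a weight restricts to $\mu=\sigma+\gamma$ on $[\fa,\fa]$.

If an extremal weight pairs non-negatively with a real root $\beta$,
then $e_\beta$ kills its weight vector.
So for dominant $\mu$, the extremal vector generates a copy of $V(\mu)$.
These copies are pairwise non-isomorphic.
By the action of the Weyl group of $\Delta_0$,
they contain all the extremal vectors with $\gamma\in\Z\Delta_0$.

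The weight $\Lambda_0-n\delta$ restricts to $\sigma$.
It is congruent to $\Lambda_0+\gamma-\frac12|\gamma|^2\delta$ modulo the
root lattice of $\fa$ if and only if
$n=\frac12|\gamma|^2+(\gamma,\sigma)$, that is, $|\mu|^2=|\sigma|^2+2n$.
Now the formula follows from (\ref{eq:alternating}).
\end{proof}

\begin{ex}[rank one]\normalfont
The algebra $\mathcal H_1$ does not involve $t$, so we take $t$ generic.
Then $\sigma=0$, and the sum of the $V(\mu)$ is the adjoint representation.
Hence $\sharp\Irr\mathcal H_1$ is the rank of
$\{\alpha\,;\,\ba^\alpha\in q^\Z\}$ minus the number of parameters among
$t_0,t_n,u_0,u_n$ which equal $-1$.
\end{ex}

\begin{ex}[one integral root]\label{ex:kasatani}\normalfont
Suppose that the only integral roots are $\pm(\alpha+j\delta)$, with $j\geq0$.
If they are singular, then $\Irr\HH$ is empty.
Otherwise, $\Irr\HH$ has one element if $n=p(p+j)$ for some $p\geq1$,
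and it is empty for all other $n$.

This covers the generic points of the hypersurfaces (3), (4), (5)
of \cite[Theorem 1.1]{Ka}.
They have the form $a_ka_lt^{n-i}q^N=1$, and the root is not singular.
So a finite dimensional representation exists if and only if $n=p(p+n-i)$
for some $p\geq1$.
For $i=1$ it is the quotient of the polynomial representation found in \cite{Ka}.
For $i\geq2$, for instance when $n=i=4$, it does not occur in the polynomial
representation, whose two composition factors are infinite dimensional.
At generic points of the hypersurfaces (1), (2) of the same theorem on which
$q$ is not a root of unity, no root is integral, and $\Irr\HH$ is empty.
\end{ex}

\begin{ex}\normalfont
Let $a,b,c,d\in q^\Z$, and suppose that none of $ab$, $a/b$, $cd/q$, $c/d$
equals $1$. Then $\Delta_0=D_4$, $\sigma=0$ and $\Sigma=\emptyset$.
We add up the zero weight multiplicities of the $V(\mu)$ with $|\mu|^2=2n$:
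\begin{center}
\begin{tabular}{c|cccc}
$n$&$1$&$2$&$3$&$4$\\\hline
$\dim V(\mu)$&$28$&$35,\ 35,\ 35$&$350$&$300$\\
$\sharp\Irr\HH$&$4$&$9$&$14$&$12$
\end{tabular}
\end{center}
\end{ex}

\subsection{The case $t\in q^\Z$}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii-2)]
For all parameters, we have $F_n\leq\dim L[\Lambda_0-n\delta]$, and
\[
\sum_{n\geq0}\dim L[\Lambda_0-n\delta]\,\zeta^n=\prod_{i\geq1}(1-\zeta^i)^{-4}.
\]
Suppose that $t,a,b,c,d\in q^\Z$ and that no root is singular.
An example is $t=q^3$, $\ba=(q,1,q^2,1)$.
Then $\fa=\widehat{\mathfrak g}$ and $L^\fa=L$, so equality holds for every $n$.
\end{proof}

\end{document}
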